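\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\mathrm r}
\newcommand{\lf}{\mathrm l}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The canonical covers of a sofic subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B10; Secondary 20M35}

\begin{document}

\begin{abstract}
Thomsen's theorem on the extended future cover is shown to hold for arbitrary presentations, and more generally for factor maps between sofic subshifts. We then characterize the strongly canonical covers. Such a cover has no diamonds, and a cover without diamonds and without isolated periodic points is a factor of a strongly canonical cover if and only if it satisfies an explicit condition involving the syntactic semigroup. For an irreducible sofic subshift it follows that the Fischer cover is the only irreducible right-resolving strongly canonical cover, and that there is just one irreducible strongly canonical cover exactly when the subshift is of almost finite type.
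\end{abstract}
\maketitle

\section{Introduction}

This paper aims to determine which covers of a sofic subshift are canonical. Krieger proved in \cite{Kr1} and \cite{Kr2} that every conjugacy of sofic subshifts has a unique lift to the future covers, and that the same holds for the Fischer covers in the irreducible case. Other proofs of parts of this were given in \cite{BKM} and \cite{N}. Following Thomsen, \cite{Th1}, a cover is called weakly canonical when conjugacies lift and strongly canonical when they lift uniquely. More canonical covers were found by Johansen in \cite{J} and by Thomsen in \cite{Th1} and \cite{Th2}. The main result of \cite{Th2}, Theorem 5.1 there, says that a certain subgraph $\underline G$ of the subset construction is strongly canonical when $G$ is a weakly canonical right-resolving presentation. With $G$ the future cover this gives the extended future cover.

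Our first step is to remove the hypothesis from that theorem. We attach a future cover to every one-block factor map between sofic subshifts and prove in Theorem \ref{relative} that it is strongly canonical. The identity map gives Krieger's theorem, and the labeling of a graph gives Thomsen's theorem for presentations which need not be right-resolving.

Like its predecessors this theorem only supplies examples. It leaves open which covers can be extended to strongly canonical ones, and whether there is a largest extension. The main result, Theorem \ref{main}, answers these questions. Call two points interchangeable when they differ by the replacement of a word by a syntactically equivalent one, and call a cover syntactic when such replacements can be carried out locally in the cover. The precise definition exempts the periodic points and the points which admit only finitely many replacements up to shift. We show that a strongly canonical cover has no diamonds, and that a cover without diamonds is syntactic if and only if the automorphisms which lift to it form a subgroup of finite index. In the absence of isolated periodic points this is also equivalent to being a factor of a strongly canonical cover. No assumption is made on the sofic subshift. Thomsen observes in \cite{Th2} that the known examples all originate from the future cover. The theorem offers an explanation, since the syntactic semigroup is the transition semigroup of that cover.

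It follows that an infinite irreducible sofic subshift has no largest strongly canonical cover. Among irreducible covers, which are the ones used by Boyle, Carlsen and Eilers in \cite{BCE}, the situation is the opposite, and Theorem \ref{irred} gives a converse to Krieger's theorem. The Fischer cover is the only right-resolving one which is strongly canonical, there is a largest mixing one when the subshift is mixing, and there is only one altogether exactly when the subshift is of almost finite type.

Whether a syntactic cover is itself strongly canonical is settled by a test involving a finite quotient of the automorphism group, Corollary \ref{test}. We do not compute this quotient; Remark \ref{hard} shows that an effective version of the test would solve the conjugacy problem for mixing subshifts of finite type. Nor do we classify the weakly canonical covers that have diamonds.

Three of the tools are borrowed. Lemma \ref{pivot} is a standard fact about unambiguous monoids of relations, cf.\ Chapter 9 of \cite{BPR}. Lemma \ref{marker} is a version of the marker method of \cite{BLR}, close to the safe rewriting of Salo, \cite{S}. The proof of Proposition \ref{lifts} splits idempotents as in the Karoubi envelope, whose action on the future cover was shown to be an invariant by Costa and Steinberg in \cite{CS}.

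\section{Terminology and notation}

We use \cite{LM} as general reference and follow the notation of \cite{Th2}. Thus $\sigma$ is the shift, $\W(X)$ the set of words and $\Per(X)$ the set of periodic points of a subshift $X$. Its automorphism group is $\Aut(X)$. An orbit is always a $\sigma$-orbit, and SFT means subshift of finite type. The cyclic group $\Z_n$ is an SFT under $i\mapsto i+1$.

Graphs are finite and have neither sinks nor sources. The edge shift of $G$ is $X_G$, and $s(\gamma)$, $t(\gamma)$ are the first and last vertex of a path $\gamma$. A \emph{component} is a maximal strongly connected subgraph $C$ with at least one edge. It is a \emph{source} (\emph{sink}) \emph{component} when no edge enters (leaves) it, and a \emph{cycle} when $X_C$ is finite. Conjugacies of edge shifts preserve these notions.

Two points are \emph{backward} (\emph{forward}) \emph{asymptotic} when they agree far to the left (right), and \emph{doubly asymptotic} when they are both. A point $x$ is \emph{heteroclinic} when it is backward asymptotic to a periodic point $x^-$ and forward asymptotic to a periodic point $x^+$. We call $x^\pm$ the \emph{ends} of $x$ and say that $x$ goes from $x^-$ to $x^+$. Periodic points count as heteroclinic. The heteroclinic points are dense in every SFT.

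Let $Y\subseteq A^\Z$ be sofic. A \emph{code over $Y$} is a sliding block code $\pi:X\to Y$ with $X$ an SFT, and it is a \emph{cover} when it is surjective. It is a \emph{factor} of the code $\pi'$ when $\pi'=\pi\rho$ for a factor map $\rho$, and \emph{isomorphic} to $\pi'$ when $\rho$ can be taken to be a conjugacy. Up to isomorphism every code is the labeling $L_G:X_G\to Y$ of a graph, and we call $\pi(x)$ the label of $x$. A \emph{diamond} is a pair of distinct doubly asymptotic points with the same label. For $L_G$ this amounts to two distinct paths with the same endpoints and the same label. Right-resolving graphs have no diamonds. In a graph without diamonds each point has at most $(\#V_G)^2$ preimages.

A \emph{lift} of $\psi\in\Aut(Y)$ is an element $\lambda\in\Aut(X)$ with $\pi\lambda=\psi\pi$. So $\psi$ has a lift if and only if $\psi\pi$ is isomorphic to $\pi$. The code is \emph{rigid} when $\id_X$ is the only lift of $\id_Y$. A cover is \emph{weakly canonical} when every automorphism has a lift, and \emph{strongly canonical} when in addition it is rigid. In \cite{Th1} these words refer to constructions of covers along which all conjugacies lift. The two usages agree. Such a construction produces covers with the property just defined, and conversely a cover $\pi$ of $Y$ with this property defines a construction on the conjugacy class of $Y$: choose for each $Z$ a conjugacy $\psi:Y\to Z$ and assign $\psi\pi$ to $Z$.

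Two words are \emph{syntactically equivalent}, $u\equiv v$, when
$$
w_1uw_2\in\W(Y)\iff w_1vw_2\in\W(Y)
$$
for all, possibly empty, words $w_1,w_2$. The classes $[u]$ form a finite semigroup, the \emph{syntactic semigroup} of $Y$. We shall use the following consequence of Ramsey's theorem: if $h$ is a homomorphism from the non-empty words to a finite semigroup, then every sufficiently long word has a non-empty subword $v$ with $h(v)$ idempotent.

\section{The future cover of a factor map}

\subsection{The construction}
Let $\pi:X\to Y$ be a one-block factor map between sofic subshifts. For $y\in Y$ set
$$
F_\pi(y):=\left\{x_{[0,\infty)}:\ x\in X,\ \pi(x)_{(-\infty,-1]}=y_{(-\infty,-1]}\right\}.
$$
Let $\Omega:=X[0,\infty)$. For $D\subseteq\Omega$ and a word $w$, let $D\cdot w\subseteq \Omega$ be obtained by taking the elements of $D$ whose image begins with $w$ and deleting their first $|w|$ coordinates. Then $F_\pi(\sigma y)=F_\pi(y)\cdot y_0$.

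\begin{lemma}\label{finite}
There are only finitely many sets $F_\pi(y)$, and $F_\pi(y)=\Omega\cdot y_{[-n,-1]}$ for all large $n$.
\end{lemma}
\begin{proof}
Let $(G,L_G)$ present $X$, and let $V_n$ be the set of terminal vertices of the paths $\gamma$ with $\pi(L_G(\gamma))=y_{[-n,-1]}$. These sets decrease. By compactness they are eventually equal to the set $V_\infty$ defined in the same way from $y_{(-\infty,-1]}$. The labels of the right-infinite paths starting in $V_n$ and in $V_\infty$ make up $\Omega\cdot y_{[-n,-1]}$ and $F_\pi(y)$, respectively.
\end{proof}

Let $\K(\pi)$ be the right-resolving graph whose vertices are the sets $F_\pi(y)$, with an edge labeled $a$ from $D$ to $D\cdot a$ whenever $D\cdot a\neq\emptyset$. Let $\alpha_\pi(y)$ be the path with label $y$ whose $i$'th edge starts at $F_\pi(\sigma^iy)$. If $F_\pi(y)\cdot w\neq\emptyset$, some point of $Y$ has the past of $y$ followed by $w$. Hence $D\cdot a$ is indeed a vertex, and every finite path occurs in some $\alpha_\pi(y)$. So $\alpha_\pi(Y)$ is dense in $X_{\K(\pi)}$ and $\K(\pi)$ presents $Y$. We denote its labeling by $L_\pi$.

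For $\pi=\id_Y$ this is the future cover $\K(Y)$ with Krieger's map $\alpha_Y$. For a presentation $\pi=L_G$, the set $F_\pi(y)$ consists of the right-infinite paths which start in the set $D^y$ of terminal vertices of left-infinite paths labeled $y_{(-\infty,-1]}$. Thus $\K(L_G)$ and $\alpha_{L_G}$ are the graph $\underline G$ and the map $\alpha_G$ of \cite{Th2}.

\subsection{Its canonicity}

\begin{thm}\label{relative}
Let $\pi:X\to Y$ and $\pi':X'\to Z$ be one-block factor maps between sofic subshifts. Let $\psi:Y\to Z$ be a conjugacy and $\phi:X\to X'$ a factor map with $\pi'\phi=\psi\pi$. There is a unique sliding block code $\phi_\K:X_{\K(\pi)}\to X_{\K(\pi')}$ such that
$$
\phi_\K\,\alpha_\pi=\alpha_{\pi'}\,\psi .
$$
It is a factor map and $L_{\pi'}\phi_\K=\psi L_\pi$. If $\phi$ is a conjugacy, then $\phi_\K$ is a conjugacy, and it is the only conjugacy with $L_{\pi'}\phi_\K=\psi L_\pi$.
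\end{thm}

Let $Q_\pi$ be the set of $z\in X_{\K(\pi)}$ for which there is a source component $C$ such that every finite path in $C$ occurs in $z$ arbitrarily far to the left. It is dense, since every vertex can be reached from a source component.

\begin{lemma}\label{source}
$z=\alpha_\pi(L_\pi(z))$ for all $z\in Q_\pi$.
\end{lemma}
\begin{proof}
Set $y:=L_\pi(z)$. For large $n$,
$$
s(z_i)=s(z_{i-n})\cdot y_{[i-n,i-1]}\subseteq\Omega\cdot y_{[i-n,i-1]}=F_\pi(\sigma^iy).
$$
Let $D=F_\pi(y')$ be a vertex of $C$. The path $\alpha_\pi(y')_{(-\infty,-1]}$ ends in $D$ and therefore lies in $C$. By Lemma \ref{finite} it has a finite final segment $\gamma$ whose label $w$ satisfies $\Omega\cdot w=D$. If $\gamma$ occurs in $z$ just before the coordinate $i$, then $F_\pi(\sigma^iy)\subseteq\Omega\cdot w=s(z_i)$. So $z$ and $\alpha_\pi(y)$ pass through the same vertex at arbitrarily early times. They are equal because the graph is right-resolving.
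\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Let $\kappa$ be a window size for $\phi$, $\psi$ and $\psi^{-1}$. Since $\phi$ is onto, $F_{\pi'}(\psi y)$ consists of the sequences $\phi(x)_{[0,\infty)}$ for which $\psi(\pi x)_i=\psi(y)_i$ for all $i<0$. This condition on $x$ is equivalent to the conjunction of
\begin{itemize}
\item[a)] $\pi(x)_i=y_i$ for $i<-3\kappa$,
\item[b)] $\pi(x)_i=y_i$ for $-3\kappa\le i<-\kappa$, and $\psi(\pi x)_i=\psi(y)_i$ for $-2\kappa\le i<0$.
\end{itemize}
Condition b) and the sequence $\phi(x)_{[0,\infty)}$ depend only on $x_{[-3\kappa,\infty)}$ and $y_{[-3\kappa,\kappa]}$. The sequences $x_{[-3\kappa,\infty)}$ allowed by a) make up $F_\pi(\sigma^{-3\kappa}y)$. Hence $\alpha_{\pi'}(\psi y)_0$ is a function of $\alpha_\pi(y)_{[-3\kappa,\kappa]}$, and this function defines $\phi_\K$. As the ranges of $\alpha_\pi$ and $\alpha_{\pi'}$ are dense, $\phi_\K$ is unique, it is onto, $L_{\pi'}\phi_\K=\psi L_\pi$, and $(\phi^{-1})_\K$ is its inverse when $\phi$ is a conjugacy.

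A conjugacy $\lambda$ with $L_{\pi'}\lambda=\psi L_\pi$ maps $Q_\pi$ onto $Q_{\pi'}$. By Lemma \ref{source}, $\lambda(z)=\alpha_{\pi'}(\psi L_\pi z)=\phi_\K(z)$ for $z\in Q_\pi$, and so $\lambda=\phi_\K$.
\end{proof}

Applying the theorem to $\phi=\pi=L_G$ and $\pi'=\psi=\id_Y$ gives the factor map $f_{\underline G}:X_{\underline G}\to X_{\K(Y)}$ with $f_{\underline G}\alpha_G=\alpha_Y$. This is the merging of \cite{Th2}. We obtain the main result of that paper with no assumption on the graphs.

\begin{cor}\label{thomsen}
Let $(G,L_G)$ and $(H,L_H)$ be arbitrary presentations of $Y$ and $Z$, and let $\phi:X_G\to X_H$ and $\psi:Y\to Z$ be conjugacies with $L_H\phi=\psi L_G$. There is a unique conjugacy $\underline\phi:X_{\underline G}\to X_{\underline H}$ with $L_{\underline H}\,\underline\phi=\psi L_{\underline G}$. It satisfies $\underline\phi\,\alpha_G=\alpha_H\psi$ and $f_{\underline H}\,\underline\phi=\psi_\K f_{\underline G}$.
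\end{cor}
\begin{proof}
Take $\underline\phi:=\phi_\K$. Both sides of the last identity send $\alpha_G(y)$ to $\alpha_Z(\psi y)$.
\end{proof}

\section{Codes without diamonds}

\subsection{The relations defined by heteroclinic points}
Let $\pi=L_G$ be a code without diamonds. For a word $w$, let $M_w$ be the matrix whose $(u,v)$-entry is the number of paths labeled $w$ from $u$ to $v$. Its entries are $0$ and $1$, so these matrices form a finite semigroup. We write $u\xrightarrow{w}v$ when the entry is $1$. We call $w$ \emph{idempotent} when $M_w$ is, and we call $c$ a \emph{fixed vertex} of $w$ when $c\xrightarrow{w}c$.

\begin{lemma}\label{pivot}
Let $w$ be idempotent and $u\xrightarrow{w}v$. There is a unique vertex $c$ with $u\xrightarrow{w}c\xrightarrow{w}v$, and it is a fixed vertex. In a path labeled $w^n$ from $u$ to $v$, the $n-1$ vertices between the copies of $w$ are all equal to $c$.
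\end{lemma}
\begin{proof}
Existence and uniqueness express that $M_w^2=M_w$. Since $M_w^j=M_w$ for all $j\geq 1$, each of the $n-1$ vertices has the property which characterizes $c$. The case $n=3$ shows that $c$ is fixed.
\end{proof}

We call $c$ the \emph{pivot} of the path from $u$ to $v$. Every periodic point is $w^\infty$ for some idempotent $w$. By the lemma its preimages are obtained by repeating the loops at the fixed vertices of $w$, and the preimages of a heteroclinic point are heteroclinic. For a heteroclinic $y\in A^\Z$ we can therefore define a relation from $\pi^{-1}(y^-)$ to $\pi^{-1}(y^+)$ by
$$
R(y):=\left\{(x^-,x^+):\ x\in\pi^{-1}(y)\right\}.
$$
A preimage of $y$ is determined by its ends. If $y$ is periodic, $R(y)$ is the identity relation, and if $y\notin Y$ it is empty. If $y$ and $y'$ agree outside a finite interval $I$ and $M_{y_I}=M_{y'_I}$, then $R(y)=R(y')$.

Relations are composed from left to right. When $a,b$ are heteroclinic and $a^+=b^-$, set
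$$
(a*_Nb)_i:=\begin{cases}a_{i+N},& i<0,\\ b_{i-N},& i\geq0.\end{cases}
$$
In this connection \emph{$N$ large} means that $N=n!$ with $n$ sufficiently large.

\begin{lemma}\label{compose}
For $N$ large, $a*_Nb$ goes from $a^-$ to $b^+$ and $R(a*_Nb)=R(a)R(b)$.
\end{lemma}
\begin{proof}
For $N$ large, $\sigma^N$ fixes the three ends and their preimages, and $a*_Nb$ has on each side of the origin a copy of an idempotent word $w$ with $w^\infty=a^+$. A preimage of $a*_Nb$ then passes through a fixed vertex of $w$ at time $0$. Cutting it there and completing both halves by repeating the loop gives preimages of $\sigma^Na$ and $\sigma^{-N}b$ with a common end. Conversely, if $x\in\pi^{-1}(a)$ and $x'\in\pi^{-1}(b)$ satisfy $x^+=x'^-$, then $x*_Nx'$ is a preimage of $a*_Nb$ for $N$ large.
\end{proof}

The relations determine the code.

\begin{prop}\label{recon}
Let $\pi_i:X_i\to Y$, $i=1,2$, be codes without diamonds, with relations $R_i$. Let $\theta:\Per(X_1)\to\Per(X_2)$ be a shift-commuting bijection such that $\pi_2\theta=\pi_1$ and $(\theta\times\theta)(R_1(y))=R_2(y)$ for all heteroclinic $y\in Y$. Then $\theta$ extends to a conjugacy $\Theta:X_1\to X_2$ with $\pi_2\Theta=\pi_1$.
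\end{prop}
\begin{proof}
Represent $\pi_i$ by a labeled graph $G_i$. For a heteroclinic $x\in X_1$, let $\Theta(x)$ be the point with label $\pi_1(x)$ which goes from $\theta(x^-)$ to $\theta(x^+)$. This is a shift-commuting bijection between the sets of heteroclinic points. By density and symmetry it suffices to find $r$ such that $x_{[-r,r]}$ determines $\Theta(x)_0$.

Let $w$ be idempotent in both graphs. Then $\theta$ induces a bijection $\theta_w$ between the fixed vertices of $w$ in $G_1$ and in $G_2$. Suppose that $x$ has label $y'wy''$, and let $c$ and $d$ be the pivots of $x$ and $\Theta(x)$ at this occurrence of $w$. We claim that $d=\theta_w(c)$. Follow $x$ along $y'$, go to $c$, and repeat the loop at $c$. This is a heteroclinic point with label $y'www\cdots$. Since $w$ is idempotent, its image under $\Theta$ yields a left-infinite path labeled $y'w$ which ends at $\theta_w(c)$ and has the same left tail as $\Theta(x)$. Likewise there is a right-infinite path labeled $wy''$ which starts at $\theta_w(c)$ and has the same right tail as $\Theta(x)$. Together they form a path labeled $y'wwy''$ with $\theta_w(c)$ in the middle. From $\Theta(x)$ we get a path with the same label and tails, and with $d$ in the middle. The claim follows since $G_2$ has no diamonds.

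Choose $r$ such that every word of length $r$ has a subword which is idempotent in both graphs. Then the label of $x_{[-r,r]}$ has a subword $wuw'$ where $w,w'$ are such words and $u$ covers the coordinate $0$. The pivots $c,c'$ of $x$ at $w,w'$ are determined by $x_{[-r,r]}$. By the claim, the part of $\Theta(x)$ labeled $u$ is the middle part of the unique path labeled $wuw'$ from $\theta_w(c)$ to $\theta_{w'}(c')$.
\end{proof}

\subsection{Interchangeable points}
Two points $y,y'\in Y$ are \emph{interchangeable} when they agree outside a finite interval $I$ and $y_I\equiv y'_I$. The same then holds for all larger intervals, so this is an equivalence relation. We call its classes \emph{interchange classes}.

\begin{lemma}\label{invariance}
A conjugacy $\psi$ maps interchangeable points to interchangeable points.
\end{lemma}
\begin{proof}
Let $\kappa$ be a window size for $\psi$ and $\psi^{-1}$, let $I=[-n,n]$ be as above, and set $J=[-n-3\kappa,n+3\kappa]$. If $z_J=\psi(y)_J$, then $\psi^{-1}(z)$ agrees with $y$ on $[-n-2\kappa,n+2\kappa]$. Replace its block on $I$ by $y'_I$ and apply $\psi$. The result is $z$ with $z_J$ replaced by $\psi(y')_J$. By symmetry $\psi(y)_J\equiv\psi(y')_J$.
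\end{proof}

\begin{lemma}\label{marker}
Let $y^1,\dots,y^m\in Y$ be interchangeable, heteroclinic and non-periodic, and assume that they lie in distinct orbits. There is a homomorphism $\tau\mapsto g_\tau$ from the symmetric group $S_m$ to $\Aut(Y)$ such that $g_\tau(y^j)=y^{\tau(j)}$. For some $n$, each $g_\tau$ acts by replacing certain disjoint occurrences of the words $y^j_{[-n,n]}$ by $y^{\tau(j)}_{[-n,n]}$.
\end{lemma}
\begin{proof}
Choose $n$ such that the points agree outside $[-n,n]$ and the words $u_j:=y^j_{[-n,n]}$ are syntactically equivalent. Their orbits accumulate only at periodic points. So there is an $N\geq n$ such that $(\sigma^ty^j)_{[-N,N]}=y^i_{[-N,N]}$ holds only when $t=0$ and $i=j$.

Let $z\in Y$. Call $t$ a \emph{site} of $z$ when $(\sigma^tz)_{[-N,N]}=y^j_{[-N,N]}$ for some $j$. Call it \emph{active of type $j$} when $(\sigma^tz)_{[-3N,3N]}=y^j_{[-3N,3N]}$ and no other site is within distance $4N$. Let $g_\tau(z)\in Y$ be obtained by replacing $u_j$ by $u_{\tau(j)}$ at each active site of type $j$.

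The points $z$ and $g_\tau(z)$ have the same sites. Indeed, if $[t'-N,t'+N]$ meets the word replaced at $t$, it is contained in $[t-3N,t+3N]$. There the two points look like $y^j$ and $y^{\tau(j)}$, so in both of them $t'$ is a site only when $t'=t$. Next, if $t$ is a site with no other site within distance $4N$, then no replacement at another site touches $[t-3N,t+3N]$. Hence the active sites are also the same, and their types are permuted by $\tau$. It follows that $g_\tau g_{\tau'}=g_{\tau\tau'}$, and clearly $g_\tau(y^j)=y^{\tau(j)}$.
\end{proof}

\begin{prop}\label{diamond}
A code with a diamond is not rigid.
\end{prop}
\begin{proof}
Let $\gamma\neq\gamma'$ be paths in $G$ with the same endpoints and label. Attach to both the same eventually periodic left-infinite path and the same eventually periodic right-infinite path. We get heteroclinic points $x\neq x'$ which are interchangeable in $X_G$ and have the same label. If they are non-periodic and lie in different orbits, Lemma \ref{marker} applied to $X_G$ gives a non-trivial lift of the identity. This happens when one of the attached paths is not periodic, because $x'=\sigma^t(x)$ forces both of them to have period $|t|$.

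We may therefore assume that every eventually periodic left-infinite path ending at $s(\gamma)$ is periodic. Then only one left-infinite path ends there. Otherwise there would be distinct loops $\mu,\nu$ at $s(\gamma)$ of equal length, and $\cdots\mu\mu\mu\nu$ is not periodic. The same applies at $t(\gamma)$, so $x$ and $x'$ are isolated in $X_G$. Neither is periodic, as it would then be a limit of shifts of the other. It remains to consider the case $x'=\sigma^t(x)$. The orbit $O$ of $x$ is open, and $\sigma^t$ fixes the label of $x$ and the points of $\overline O\setminus O$, which are shifts of $x^\pm$. The map which is $\sigma^t$ on $O$ and the identity elsewhere is then a non-trivial lift of the identity.
\end{proof}

\section{Characterization of the canonical covers}

\subsection{The main result}

\begin{definition}
A point of $Y$ is \emph{mobile} when it is heteroclinic and non-periodic and its interchange class meets infinitely many orbits. A code \emph{respects} a pair of points when every preimage of either point is doubly asymptotic to a preimage of the other. It is \emph{syntactic} when it respects every interchangeable pair of mobile points.
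\end{definition}

A factor of a syntactic code is syntactic. A code without diamonds respects a pair $y,y'$ of doubly asymptotic heteroclinic points if and only if $R(y)=R(y')$.

\begin{thm}\label{main}
Let $\pi:X\to Y$ be a cover of a sofic subshift. If $\pi$ is strongly canonical, it has no diamonds. When $\pi$ has no diamonds the following are equivalent.
\begin{itemize}
\item[(1)] $\pi$ is syntactic.
\item[(2)] The automorphisms which have a lift form a subgroup of finite index in $\Aut(Y)$.
\item[(3)] $\pi$ is a factor of a weakly canonical cover without diamonds.
\end{itemize}
If in addition $X$ has no isolated periodic points, they are also equivalent to
\begin{itemize}
\item[(4)] $\pi$ is a factor of a strongly canonical cover.
\end{itemize}
\end{thm}

The first assertion is Proposition \ref{diamond}. Before proving the rest we illustrate the condition and show that the exceptions are needed.

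\begin{ex}
a) The cover of the full $2$-shift which counts the symbols $1$ modulo $2$ does not respect the mobile points $\cdots00.10\,00\cdots$ and $\cdots00.11\,00\cdots$. So it is not a factor of any strongly canonical cover.

b) Let $Y$ be the full $2$-shift and $\pi:Y\sqcup\{0^\infty,1^\infty\}\to Y$ the obvious map. The cover $\K(\pi)$ is strongly canonical by Theorem \ref{relative}. It has a source component labeled $0^\infty$ and does not respect the pair $0^\infty$, $\cdots00.100\cdots$. So periodic points must be exempted.

c) Let $Y$ be the closure of the orbits of $\cdots00.211\cdots$ and $\cdots00.311\cdots$. Take two vertices with loops labeled $0$, and let them emit an edge labeled $2$ and $3$, respectively, to a third vertex with a loop labeled $1$. An automorphism of $Y$ permutes and shifts the two orbits, and it has exactly one lift. The cover does not respect the two points, which are interchangeable but not mobile.

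d) Let $Y$ be a point and $X=\Z_2$. Then (3) holds. But $\sigma$ is a non-trivial lift of the identity in every cover which factors onto $X$, so (4) fails.
\end{ex}

\subsection{Lifting automorphisms}\label{lifting}
In this subsection $\pi=L_G:X\to Y$ is a code without diamonds, not necessarily surjective. Set $h(w):=([w],M_w)$. Choose $k\geq\#V_G$ such that every word of length $k$ has a subword $v$ with $h(v)$ idempotent. Let $P$ be the finite set of periodic points in $Y$ of least period at most $k$.

\begin{lemma}\label{long}
Let $q\in\Per(Y)\setminus P$.
\begin{itemize}
\item[(a)] There are $p\in P$, a point $a\in Y$ from $q$ to $p$ and a point $b\in Y$ from $p$ to $q$ such that, for $N$ large, $a*_Nb$ is a non-periodic point of $Y$ which is interchangeable with $q$ and satisfies $R(a*_Nb)=R(q)$.
\item[(b)] Every non-periodic heteroclinic point with $q$ as an end is mobile.
\item[(c)] If $\pi$ is syntactic, it respects every interchangeable pair of heteroclinic points with $q$ as an end.
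\end{itemize}
\end{lemma}
\begin{proof}
Write $q=w^\infty$ with $|w|\geq k$ and $h(w)$ idempotent, and write $w=w_1vw_2$ with $|v|\le k$ and $h(v)$ idempotent. Let $a$ agree with $q$ on $(-\infty,|w_1v|)$ and continue with $vvv\cdots$. Let $b$ agree with $q$ on $[|w_1|,\infty)$ and be preceded by $\cdots vvv$. As $h(w^iw_1v^jw_2w^i)=h(w)$, both are in $Y$, and $p:=a^+=b^-\in P$. For $N$ large, $a*_Nb$ arises from $q$ by the replacement
\begin{equation}\label{replace}
w^{1+2N/|w|}\ \longrightarrow\ w_1v^{1+2N/|v|}w_2,
\end{equation}
which changes neither the length nor the value of $h$. Since $q\notin P$, the word $ww$ does not have period $|v|$. So $a*_Nb\neq q$ for $N$ large, and (a) follows.

If $y$ has $q$ as an end, perform \eqref{replace} in the corresponding tail of $y$, leaving a copy of $ww$ on each side. The new point is interchangeable with $y$. It has a finite maximal interval of period $|v|$ whose length is at least $2N$. In any one heteroclinic point the lengths of such intervals are bounded. Hence the new points lie in infinitely many orbits, which proves (b).

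By (b), only the pairs $q,y$ with $y$ mobile remain in (c). For these, $R(y)=R(a*_Nb)=R(q)$.
\end{proof}

Let $\mathcal H$ be the set of heteroclinic points of $Y$ with both ends in $P$. Let $K$ be a common period of the points $p\in P$ such that all $h(p_{[0,K)})$ are idempotent. For $y,y'\in\mathcal H$ we write $y\approx y'$ when they are mobile and interchangeable, or when $y'=\sigma^{jK}(y)$ for some $j\in\Z$.

\begin{lemma}\label{classes}
The relation $\approx$ is an equivalence relation with finitely many classes, and $\Aut(Y)$ permutes the classes. If $\pi$ is syntactic, $R$ is constant on each class.
\end{lemma}
\begin{proof}
For $y\in\mathcal H$, the element $[y_{[-nK,nK)}]$ is the same for all large $n$, and it is unchanged when $y$ is replaced by $\sigma^K(y)$. Together with $y^\pm$ it determines the interchange class of $y$. So $\mathcal H$ is a finite union of interchange classes, each invariant under $\sigma^K$. Each of them either consists of mobile points and at most one periodic point, or is a finite union of $\sigma^K$-orbits. This proves the first assertion, and the second follows from Lemma \ref{invariance}. The last holds because $\sigma^K$ fixes every point of $\pi^{-1}(P)$, by Lemma \ref{pivot}.
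\end{proof}

\begin{prop}\label{lifts}
Assume that $\pi$ is syntactic and let $\psi\in\Aut(Y)$. Restriction is a bijection from the set of lifts of $\psi$ onto the set of shift-commuting permutations $\theta$ of the finite set $\pi^{-1}(P)$ which satisfy
\begin{equation}\label{cond}
\pi\theta=\psi\pi\qquad\text{and}\qquad(\theta\times\theta)(R(y))=R(\psi y)\ \text{ for all }y\in\mathcal H.
\end{equation}
\end{prop}
\begin{proof}
The restriction of a lift satisfies \eqref{cond}. It determines the lift on the points with both ends in $\pi^{-1}(P)$, and these are dense because $k\geq\#V_G$.

Let $\theta$ satisfy \eqref{cond}. Set $\pi_1:=\pi$ and $\pi_2:=\psi^{-1}\pi$, so that $R_1=R$ and $R_2=R\circ\psi$ on $Y$. For $p\in P$, regard $\theta$ as a relation $\theta_p$ from $\pi_1^{-1}(p)$ to $\pi_2^{-1}(p)$. Then
\begin{equation}\label{natural}
R_1(y)\,\theta_{y^+}=\theta_{y^-}\,R_2(y)
\end{equation}
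for $y\in\mathcal H$. By Proposition \ref{recon} it suffices to extend $\theta$ to all periodic points so that \eqref{natural} holds for all heteroclinic $y$.

A \emph{retraction} of $q\in\Per(Y)$ is a pair $(a,b)$ of points in $Y$, going from $q$ to some $p\in P$ and from $p$ to $q$, such that $R_i(a)R_i(b)$ is the identity for $i=1,2$. For $q\in P$ the pair $(q,q)$ is a retraction. For $q\notin P$ so is the pair from Lemma \ref{long}(a). For $i=1$ this is immediate from Lemma \ref{compose}, and for $i=2$ we have
$$
R_2(a)R_2(b)=R(\psi(a*_Nb))=R(\psi q)
$$
by Lemma \ref{invariance} and Lemma \ref{long}(c) applied to $\psi q$. Given a retraction, set
$$
\theta_q:=R_1(a)\,\theta_p\,R_2(b).
$$

Let $y$ go from $q$ to $q'$, and let $(a',b')$ be a retraction of $q'$ through $p'$. By Lemma \ref{compose} there is a sequence $z$ from $p$ to $p'$ with $R_i(z)=R_i(b)R_i(y)R_i(a')$ for $i=1,2$. Either $z\in\mathcal H$, or $z\notin Y$ and both relations are empty. In either case
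$$
R_1(b)R_1(y)R_1(a')\,\theta_{p'}=\theta_p\,R_2(b)R_2(y)R_2(a').
$$
Multiplying by $R_1(a)$ on the left and by $R_2(b')$ on the right gives \eqref{natural} for $y$.

The case $y=q$ shows that $\theta_q$ does not depend on the retraction. In particular it is the given relation when $q\in P$. Since $(\sigma a,\sigma b)$ is a retraction of $\sigma q$, the family commutes with the shift. Finally, \eqref{natural} applied to $a$ and $b$ shows that $R_2(a)\theta_p^{-1}R_1(b)$ is a two-sided inverse of $\theta_q$. An invertible relation is a bijection.
\end{proof}

\begin{cor}\label{index}
If $\pi$ is syntactic, the automorphisms which have a lift form a subgroup of finite index. Equivalently, the codes $\psi\pi$, $\psi\in\Aut(Y)$, fall in finitely many isomorphism classes.
\end{cor}
\begin{proof}
The automorphisms which preserve every $\approx$-class form a subgroup of finite index. They fix the points of $P$, since each of these is a class by itself, and $\theta=\id$ satisfies \eqref{cond} for them.
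\end{proof}

\begin{proof}[Proof of the equivalence of (1), (2) and (3)]
(1) $\Rightarrow$ (2) is Corollary \ref{index}.

(2) $\Rightarrow$ (1): Let $y,y'$ be mobile and interchangeable. Their class meets infinitely many orbits, so by comparing both with a third point we may assume that they lie in different orbits. The set $\pi^{-1}(y^-)\cup\pi^{-1}(y^+)$ consists of finitely many periodic points, so the lifts which fix it pointwise have finite index in the group of all lifts. Their image $\Gamma$ has therefore finite index $\ell$ in $\Aut(Y)$, and $R(\psi y)=R(y)$ for $\psi\in\Gamma$. Choose $m>\max\{\ell,4\}$ and non-periodic points $y^1=y,\ y^2=y',\ y^3,\dots,y^m$ in the interchange class, in distinct orbits. Apply Lemma \ref{marker}. The alternating group $A_m$ has no proper subgroup of index less than $m$, so $g_\tau\in\Gamma$ for all $\tau\in A_m$. Taking $\tau(1)=2$ we get $R(y')=R(y)$.

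(2) $\Rightarrow$ (3): Form the fibre product over $Y$ of representatives for the finitely many isomorphism classes of the covers $\psi\pi$. It is a cover without diamonds which factors onto $\pi$. It is weakly canonical because every automorphism permutes the classes.

(3) $\Rightarrow$ (1): The weakly canonical cover is syntactic by (2) $\Rightarrow$ (1), and hence so is its factor $\pi$.
\end{proof}

By Lemma \ref{classes}, condition \eqref{cond} consists of finitely many equations, and it depends on $\psi$ only through the permutation which $\psi$ induces on $\mathcal H/\!\approx$. We have therefore the following description of the strongly canonical covers.

\begin{cor}\label{test}
A cover is strongly canonical if and only if it has no diamonds, it is syntactic, and for each permutation of the finite set $\mathcal H/\!\approx$ induced by an automorphism of $Y$ there is exactly one shift-commuting permutation $\theta$ of $\pi^{-1}(P)$ satisfying \eqref{cond}.
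\end{cor}

\subsection{Completing the proof of the main result}
The implication (4) $\Rightarrow$ (3) follows from Proposition \ref{diamond}. For the converse we must remove the symmetries of a weakly canonical cover. We do it by attaching long cycles.

\begin{lemma}\label{decorate}
Let $L_H:X_H\to Y$ be a syntactic code without diamonds. Assume that $X_H$ is infinite and that $H$ has only one source component $C$ and only one sink component $C'$. Assume also that there is a sliding block code $\chi:X_H\to\Z_n$, and that every component of $H$ which is a cycle has length $n$. For every $\ell\geq n$ there are a connected graph $\hat H\supseteq H$, with a component which is a cycle of length greater than $\ell$, and a factor map $\rho:X_{\hat H}\to X_H$ such that $L_H\rho$ is syntactic, rigid and without diamonds.
\end{lemma}
\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] Let $\lambda\in\Aut(X_H)$ be a lift of the identity which has a fixed point and is the identity on $X_B$ for every component $B$ that is not a cycle. Then $\lambda=\id$.
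\end{itemize}
Indeed, $\chi\lambda-\chi$ is continuous and shift-invariant. It is constant since $H$ is connected, and hence it is zero. Now $\lambda$ preserves $X_C$ and $X_{C'}$, and $\chi$ is injective on cycles, so $\lambda$ is the identity on $X_C$ and $X_{C'}$. As there are no diamonds it fixes the heteroclinic points going from $X_C$ to $X_{C'}$, and they are dense.

\emph{Case 1: Some component is not a cycle.} Let $B$ be such a component, with entropy $\log\Lambda>0$. When $N$ runs through the multiples of the period of $B$, the number of points in $X_B$ fixed by $\sigma^N$ grows like $\Lambda^N$. Since the fibres are bounded, only $O(\Lambda^{N/2})$ of them have a label of period less than $N$. So for each such $B$ we can choose a periodic point $\xi\in X_B$ which has the same least period $N$ as its label $q$. We take these periods distinct, and greater than both $\ell$ and the number $k$ of Section \ref{lifting} for $L_H$.

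For each $B$ add vertices $v_i$, $i\in\Z_N$. For each edge $e$ of $H$ starting at $s(\xi_i)$ add a copy of $e$ starting at $v_i$. It ends at $v_{i+1}$ if $e=\xi_i$ and at $t(e)$ otherwise. Let $\rho$ be the identity on $H$ and send each copy to its original. The new vertices form a source component which is a cycle, carrying a periodic point $\hat\xi$ over $\xi$. The graph $\hat H$ is connected since $B$ is not a cycle. The map $\rho$ is bijective on the edges leaving each vertex, so no diamonds arise. For a non-periodic heteroclinic $y$, the new relation is obtained from $R(y)$ by adding the pair $(\sigma^i\hat\xi,\eta)$ for each pair $(\sigma^i\xi,\eta)\in R(y)$. Hence $L_H\rho$ is syntactic.

Let $\lambda$ be a lift of the identity to $X_{\hat H}$. It preserves each new cycle, because of its length, and it fixes $\hat\xi$ since $q$ has least period $N$. It also preserves $X_H$, which is the set of points not backward asymptotic to a new cycle. By Lemma \ref{long}(a) there is a non-periodic $y$ from $q$ to $q$ for which $R(y)$ is the identity. So $y$ is the label of a point from $\hat\xi$ to $\xi$. Applying $\lambda$ and then $\rho$ to this point shows that $(\xi,\lambda\xi)\in R(y)$, that is, $\lambda\xi=\xi$. Then $\lambda$ fixes all points with both ends in the orbit of $\xi$, and they are dense in $X_B$. By $(*)$, $\lambda$ is the identity on $X_H$. It now fixes all periodic points of $X_{\hat H}$, and since there are no diamonds, $\lambda=\id$.

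\emph{Case 2: All components are cycles.} Then $C\neq C'$. Choose a component $B\neq C$ which can be reached from no component other than $C$ and $B$. Only finitely many orbits go from $X_C$ to $X_B$. Let $x$ be a point in one of them, with $x_i$ in $C$ for $i<0$ and in $B$ for $i\geq j>0$. Its label is not periodic, because $x$ is not. Nor is the label mobile, for then infinitely many orbits would go from $x^-$ to $x^+$, the code being syntactic.

Attach at $s(x_0)$ a new copy of the path $x_{[0,j)}$, and let it end on a new cycle which is a copy of $x_{[j,j+N)}$, where $N>\ell$ is a multiple of $n$. Define $\rho$ as before. The only new points are those of the new cycle and the shifts of one point $\hat x$ over $x$. So there are no diamonds, and the relations of mobile points are unchanged. A lift of the identity preserves the new cycle, and therefore also $X_H$ and the orbit of $\hat x$. It fixes $\hat x$, since the label is not periodic, and hence also the two ends of $\hat x$. By $(*)$ it is the identity.
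\end{proof}

\begin{proof}[Proof of (3) $\Rightarrow$ (4)]
Let $\pi_W:W\to Y$ be a weakly canonical cover without diamonds which factors onto $\pi$. Let $n$ be a common multiple of the lengths of those components which are cycles, and replace $W$ by $W\times\Z_n$. The cover is still weakly canonical and without diamonds, and hence syntactic. Now there is a sliding block code $W\to\Z_n$, and all components which are cycles have length $n$. Represent $\pi_W$ by a labeled graph.

For a source component $C$ and a sink component $C'$ which can be reached from $C$, consider the subgraph $H$ made up of all paths from $C$ to $C'$. A point of $W$ which is doubly asymptotic to a point of $X_H$ is itself in $X_H$, so the restriction of $\pi_W$ to $X_H$ is syntactic. Let $H_1,\dots,H_m$ be those of the graphs $H$ for which $X_H$ is infinite. Their edge shifts contain all non-periodic points of $W$. The non-periodic points are dense in $X$, because $X$ is an SFT without isolated periodic points. Therefore $\bigcup_jX_{H_j}$ is mapped onto $X$.

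Apply Lemma \ref{decorate} to each $H_j$ to get codes $\hat\pi_j=\pi_W\rho_j$. By increasing $\ell$ from one to the next we make them pairwise non-isomorphic. By Corollary \ref{index}, the codes $\psi\hat\pi_j$ with $\psi\in\Aut(Y)$ fall in finitely many isomorphism classes. Let $\hat\pi$ be the disjoint union of one representative from each class, with $\hat\pi_1,\dots,\hat\pi_m$ among the representatives.

If $\lambda$ is a lift of $\psi$ to $W$, then $\psi\hat\pi_j=\pi_W\lambda\rho_j$. So $\hat\pi=\pi\rho$ for a sliding block code $\rho$ into $X$, and $\rho$ is onto because of the summands $\hat\pi_j$. Every automorphism of $Y$ permutes the classes and so has a lift. A lift of the identity permutes the summands, since their graphs are connected. It preserves each of them since they are pairwise non-isomorphic, and it is the identity since they are rigid. Thus $\hat\pi$ is strongly canonical.
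\end{proof}

\begin{cor}\label{nolargest}
Let $Y$ be an infinite irreducible sofic subshift. For every $n$ there is a strongly canonical cover which factors onto the extended future cover and has at least $n$ points in every fibre. No strongly canonical cover of $Y$ factors onto all the others.
\end{cor}
\begin{proof}
The product of the extended future cover with $\Z_n$ is weakly canonical and has no diamonds. Each vertex has an infinite follower set, so there are no isolated periodic points, and Theorem \ref{main} applies. The last assertion holds because a strongly canonical cover has bounded fibres.
\end{proof}

\begin{rem}\label{hard}
Let $Y_1,Y_2$ be infinite mixing SFTs. Cover $Y_1\sqcup Y_2$ by the identity over $Y_1$ and by a non-injective strongly canonical cover over $Y_2$. This cover is strongly canonical if and only if $Y_1$ and $Y_2$ are not conjugate. So some information about $\Aut(Y)$ must enter in Corollary \ref{test}.
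\end{rem}

\section{Irreducible covers}

Let $Y$ be an infinite irreducible sofic subshift. Let $\pi_\rr:X_\rr\to Y$ be the Fischer cover, given by the minimal right-resolving presentation, and let $\pi_\lf:X_\lf\to Y$ be its left-resolving counterpart. Both are strongly canonical by \cite{Kr1}. We use the following facts from \S 3.3 of \cite{LM}, and their mirror images. Every irreducible right-resolving presentation of $Y$ factors onto $\pi_\rr$. If $w$ is synchronizing, all paths in $X_\rr$ labeled $wu$ end at the same vertex, and its follower set is that of $wu$. In particular $wu\equiv wu'$ when the two words lead to the same vertex. Also, a point which contains synchronizing words arbitrarily far out in both directions has only one preimage in $X_\rr$ and only one in $X_\lf$.

It follows that exactly one component of the fibre product of $\pi_\rr$ and $\pi_\lf$ is mapped onto $Y$. We denote it by $X_{\rr\lf}$. It has no diamonds. It is strongly canonical, since automorphisms lift to the fibre product and each doubly transitive point of $X_{\rr\lf}$ is alone in its fibre.

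The subshift $Y$ is of \emph{almost finite type} when $\pi_\rr$ is left-closing. By \cite{BKM}, $\pi_\rr$ and $\pi_\lf$ are then isomorphic and every cover with irreducible domain factors onto $\pi_\rr$.

\begin{thm}\label{irred}
Let $\pi:X\to Y$ be a cover with $X$ irreducible of period $n$.
\begin{itemize}
\item[(1)] $\pi$ is a factor of a strongly canonical cover if and only if it is a factor of $X_{\rr\lf}\times\Z_n\to Y$. In particular, $X_{\rr\lf}$ factors onto every mixing strongly canonical cover.
\item[(2)] If $\pi$ is strongly canonical and right-resolving, it is isomorphic to the Fischer cover.
\item[(3)] $Y$ is of almost finite type if and only if it has only one irreducible strongly canonical cover, up to isomorphism.
\end{itemize}
\end{thm}

Assume for the moment that $\pi=L_G$ is syntactic and without diamonds, and let $k$ and $P$ be as in Section \ref{lifting}. Let $\chi:X\to\Z_n$ be given by the cyclic classes of $G$. Choose $q\in\Per(Y)\setminus P$ containing a synchronizing word, and choose $\xi\in\pi^{-1}(q)$. The set $X_0$ of points with both ends in the orbit of $\xi$ is dense in $X$. For $x\in X_0$, let $\zeta_\rr(x)$ and $\zeta_\lf(x)$ be the unique preimages of $\pi(x)$ in $X_\rr$ and $X_\lf$.

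\begin{lemma}\label{determined}
For $x\in X_0$, the edge $x_0$ is determined by $\chi(x)$, $\zeta_\rr(x)_{[-k,k]}$ and $\zeta_\lf(x)_{[-k,k]}$. If $G$ is right-resolving, the first two suffice.
\end{lemma}
\begin{proof}
Let $x,x'\in X_0$ have the same data. Since $X$ is irreducible and $\chi(x)=\chi(x')$, we can change $x'$ far from the origin so that it becomes doubly asymptotic to $x$. This does not affect the data, provided a synchronizing word is kept on each side between $[-k,k]$ and the changes. The labels $y,y'$ agree on $[-k,k]$. Let $y''$ agree with $y'$ on $(-\infty,k]$ and with $y$ on $[-k,\infty)$.

Choose an occurrence of an idempotent word $w$ in $y_{[-k,-1]}$. Let $c$ be the pivot of $x$ there, and let $v$ be the vertex of $x$ at the end of the occurrence. Let $a$ and $a'$ be obtained from $y$ and $y'$ by replacing everything after the occurrence by $www\cdots$. Looping at the pivots shows that both are in $Y$, and that $a$ has a preimage going from $x^-$ to the loop at $c$. The parts of $y$ and $y'$ before the occurrence share a left tail containing a synchronizing word, and they lead to the same vertex of the Fischer cover. So $a$ and $a'$ are interchangeable. Their left end is a shift of $q$, so by Lemma \ref{long}(c) also $a'$ has a preimage going from $x^-$ to the loop at $c$.

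Since $c\xrightarrow{w}v$ and $w$ is idempotent, we get a left-infinite path to $v$ which is backward asymptotic to $x$ and is labeled by $y'$ up to the end of the occurrence. Continue it by $x$. The result is a preimage $x''$ of $y''$ which is doubly asymptotic to $x$ and has $x''_0=x_0$.

The mirror image of this argument, using $\zeta_\lf$, gives a preimage of $y''$ which is doubly asymptotic to $x'$ and has $x'_0$ as its zeroth edge. It equals $x''$ since there are no diamonds, so $x_0=x'_0$. If $G$ is right-resolving we get $x''_0=x'_0$ directly, because $x''$ and $x'$ are backward asymptotic and have the same label on $(-\infty,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
We use that a proper subshift of an irreducible SFT has smaller entropy, and that the product of an irreducible SFT with $\Z_n$ is a disjoint union of components which are permuted transitively by the rotations of $\Z_n$.

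(1) The cover $X_{\rr\lf}\times\Z_n$ is weakly canonical and has neither diamonds nor isolated periodic points. By Theorem \ref{main} it is a factor of a strongly canonical cover. Conversely, let $\pi$ be a factor of a strongly canonical cover. Then $\pi$ is syntactic and finite-to-one. Since $X$ is irreducible it has no diamonds, by Theorem 8.1.16 of \cite{LM}. Let $B\subseteq X_{\rr\lf}\times\Z_n$ be the closure of the set of triples $(\zeta_\rr(x),\zeta_\lf(x),\chi(x))$ with $x\in X_0$. By Lemma \ref{determined} there is a sliding block code $\nu:B\to X$ over $Y$ which sends each triple to $x$. As $B$ is mapped onto $Y$ it has full entropy, so it contains a component $B_0$ of $X_{\rr\lf}\times\Z_n$. The subshift $\nu(B_0)$ is mapped onto $Y$, so it has full entropy in $X$ and equals $X$. Composing with rotations we get a factor map from all of $X_{\rr\lf}\times\Z_n$ onto $X$.

(2) and (3) Let $\pi$ be strongly canonical, and assume that $\pi$ is right-resolving or that $Y$ is of almost finite type. In both cases there is a factor map $\mu:X\to X_\rr$ over $Y$, and $\mu=\zeta_\rr$ on $X_0$. In the second case $\zeta_\lf$ is $\zeta_\rr$ followed by a conjugacy. So Lemma \ref{determined} and the density of $X_0$ show that $(\mu,\chi):X\to X_\rr\times\Z_n$ is injective. Its range is irreducible and has full entropy, so it is a component. If $\mu$ were not injective, this component would contain points $(z,i)$ and $(z,j)$ with $i\neq j$. Rotation by $j-i$ would then preserve the component and be a non-trivial lift of the identity. Hence $\mu$ is a conjugacy.

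Finally, if $Y$ is not of almost finite type, then $\pi_\lf$ is left-closing and $\pi_\rr$ is not. They are then non-isomorphic irreducible strongly canonical covers.
\end{proof}

\end{document}
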